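# Existence and nonexistence of Mumford–Shah minimizers in X-ray tomography without a priori bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Mumford–Shah and Potts functionals for the inversion of the planar Radon transform, without box constraints or additional norm penalties. They are not lower semicontinuous, since thin spikes can produce a measure at a cost proportional to its mass. We prove compactness and identify the relaxed functional. We then show that minimizers nevertheless exist for a large class of data. It contains the square integrable sinograms of integrable densities, all binned data, and a dense $G_\delta$ subset of $L^2$. Finally, we construct square integrable data for which no minimizer exists.

## 1 Introduction

In tomography one often wants to recover a density together with its edges. A standard approach is to minimize

$$
\alpha\int_\Omega|\nabla u|^2+\beta\,\mathcal H^1(J_u)+\|\mathcal Ru-g\|_{L^2}^2, \tag{1.1}
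$$

where $\mathcal R$ is the Radon transform, $g$ is the measured sinogram and $J_u$ is the jump set of $u$. The first two terms form the regularizer of Mumford and Shah [20]. The case $\alpha=\infty$ is known as the Potts model.

With the identity in place of $\mathcal R$, existence of minimizers follows from Ambrosio's compactness theorem [1]. For a smoothing operator this argument fails, because the regularizer does not control the values of $u$ and truncation may increase the data term. The lack of an existence theory for such inverse problems was pointed out by Fornasier and Ward [7]; see also [24, Section 1.1] and [17]. Counterexamples for other operators, such as convolution with a smooth kernel, are given in [6, 23].

The positive results modify the problem. Ramlau and Ring [22] use bounded, nondegenerate piecewise constant functions with a fixed number of values. Klann and Ramlau [18] add a norm penalty, and Jiang, Maass and Page [16] impose pointwise bounds. Fornasier, March and Solombrino [6] restrict the geometry of the jump set. To our knowledge, neither existence nor nonexistence was known for (1.1) itself.

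The difficulty is that the Radon transform is critical. A spike of width $\lambda$ and height $1/\lambda$ has jump length, mass and squared sinogram norm all of order $\lambda$. A cloud of spikes can therefore vanish in measure and still contribute to the data at finite cost, in the manner of the strange term of Cioranescu and Murat [4]. The closest result known to us is the relaxation of the energy of flat charged drops by Muratov, Novaga and Ruffini [21], where the same scaling lets vanishing droplets carry charge. In our setting the density has no sign and takes arbitrary values, and even a bound on its mass has to be proved.

We obtain three results.

1. Sequences of bounded energy are bounded in $L^1$. The relaxed functional is defined on pairs consisting of a function and a measure (Theorem 2.1).
2. Under a mild condition on $g$, and also for generic $g$, the measure vanishes at every relaxed minimizer. Hence (1.1) has a minimizer (Theorem 2.2).
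3. For some $g\in L^2$ there is no minimizer (Theorem 2.4).

We treat full angular data in the plane and minimizers in $GSBV$. We make no claim about closedness of their jump sets.

The paper is organized as follows. Section 2 contains the statements and Section 3 the preliminaries.

In Section 4 we prove compactness and relaxation. We split a function into a piecewise constant part and a controlled remainder, a technique used by Friedrich [10, 11, 12] for free discontinuity problems without a priori bounds. The piecewise constant part cannot be discarded here, since the data term sees it. We control it by an interpolation inequality proved with a capacitary test function; related arguments appear in [3]. The lower bound uses sliding localization, as for Coulomb systems [5, 13].

Section 5 is devoted to existence. The singular part of the measure is excluded by an argument of Lewy–Stampacchia type. An absolutely continuous part is unstable, because condensing a little of it into one spike lowers the energy. The gain is of higher order, so the spike must be very nearly optimal. To construct it we average over straight cuts, an idea used by Frank, Killip and Nam [8] for the liquid drop model.

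In Section 6 we construct data for which ever smaller spikes are preferable.

## 2 The model and main results

### 2.1 The model

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain. Functions and measures on $\overline\Omega$ are extended by zero, and $\|\mu\|$ is the total variation of a measure $\mu$. Lines are written as $\{x\cdot\omega_\theta=s\}$ with $\omega_\theta=(\cos\theta,\sin\theta)$. The data space is $Y=L^2((0,\pi)\times\mathbb R)$, with scalar product $(\cdot,\cdot)$.

A finite signed measure $f$ on $\mathbb R^2$ has *finite energy* if

$$
D(f):=\frac1{2\pi}\int_{\mathbb R^2}\frac{|\hat f(\xi)|^2}{|\xi|}\,d\xi<\infty,\qquad \hat f(\xi)=\int e^{-ix\cdot\xi}\,df(x).
$$

By the Fourier slice formula, this means that its Radon transform lies in $Y$, and then $\|\mathcal Rf\|_Y^2=D(f)$.

Fix $\alpha\in(0,\infty]$ and $\beta>0$. With the convention $\infty\cdot0=0$, put

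$$
MS(u)=\alpha\int_\Omega|\nabla u|^2+\beta\,\mathcal H^1(J_u),\qquad
\mathcal U=\{u\in GSBV(\Omega)\cap L^1(\Omega):MS(u)<\infty\}.
$$

Here $J_u\subset\Omega$. For $g\in Y$ we consider

$$
F(u)=MS(u)+\|\mathcal Ru-g\|_Y^2\qquad\text{on}\qquad\mathcal A=\{u\in\mathcal U:D(u)<\infty\}.
$$

### 2.2 Compactness and the relaxed model

A *step function* is a finite linear combination of characteristic functions of bounded sets of finite perimeter in $\mathbb R^2$. Its jump set is taken in $\mathbb R^2$. Define

$$
\kappa=\inf\Big\{\mathcal H^1(J_v)+D(v):\ v\text{ a step function},\ \int v=1\Big\}. \tag{2.1}
$$

We will see that $2\pi\le\kappa\le8\sqrt{2/3}$, so that $6.28<\kappa<6.54$.

Let $\mathcal D$ be the set of pairs $(u,\mu)$ such that $u\in\mathcal U$, $\mu$ is a finite signed measure on $\overline\Omega$, and $D(u+\mu)<\infty$. We write $(u_k,\mu_k)\to(u,\mu)$ if $u_k\to u$ in measure and $u_k+\mu_k\to u+\mu$ weakly\* as measures on $\overline\Omega$. On $\mathcal D$ we define

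$$
G(u,\mu)=MS(u)+\kappa\sqrt\beta\,\|\mu\|+\|\mathcal R(u+\mu)-g\|_Y^2 .
$$

**Theorem 2.1.** *Let $g\in Y$.*

*(i) If $\sup_kG(u_k,\mu_k)<\infty$, then $(u_k)_k$ is bounded in $L^1(\Omega)$, and a subsequence of $(u_k,\mu_k)$ converges to some $(u,\mu)\in\mathcal D$. Along every such subsequence, $G(u,\mu)\le\liminf_kG(u_k,\mu_k)$.*

*(ii) For every $(u,\mu)\in\mathcal D$ there are $u_k\in\mathcal U\cap L^\infty(\Omega)$ with $(u_k,0)\to(u,\mu)$ and $\limsup_kF(u_k)\le G(u,\mu)$.*

*In particular, $G$ has a minimizer, and $\min_{\mathcal D}G=\inf_{\mathcal A}F$.*

The relaxation is nontrivial for every $g$. If $B\Subset\Omega$ is a disc and $a>0$ is small, then $G(0,a\chi_B)<F(a\chi_B)$. Thus $F$ is not weakly\* lower semicontinuous.

### 2.3 Existence and nonexistence of minimizers

Let $K(x)=1/|x|$, and let $\mathcal R^*g(x)=\int_0^\pi g(\theta,x\cdot\omega_\theta)\,d\theta$ be the backprojection. We consider data such that

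$$
\mathcal R^*g=K*f_0+V\ \text{ in }\Omega,\qquad f_0\in L^1(\mathbb R^2),\quad V\in W^{1,p}_{\rm loc}(\Omega)\text{ for some }p>1. \tag{2.2}
$$

**Theorem 2.2.** *Let $g\in Y$ satisfy (2.2). Then every minimizer $(u,\mu)$ of $G$ has $\mu=0$, and $F$ attains its minimum on $\mathcal A$. Every minimizing sequence of $F$ has a subsequence converging in measure to a minimizer $u$, with $\mathcal Ru_k\to\mathcal Ru$ in $Y$ and $\mathcal H^1(J_{u_k})\to\mathcal H^1(J_u)$.*

*The same conclusions hold for all $g$ in a dense $G_\delta$ subset of $Y$.*

**Remark 2.3.** The data satisfying (2.2) form a linear space. It contains the following examples.

(i) Exact data $g=\mathcal Rf_0\in Y$ with $f_0\in L^1$, because $\mathcal R^*\mathcal Rf_0=K*f_0$.

(ii) Every $g\in L^2((0,\pi);H^{1/2}(\mathbb R))$, because the Fourier slice formula then gives $\nabla\mathcal R^*g\in L^2$.

(iii) Binned data, that is, finite linear combinations of characteristic functions of rectangles in $(\theta,s)$. Indeed, in polar coordinates $(\varrho,\phi)$ the backprojection of $\chi_{\{\theta\in I,\,s>a\}}$ is a Lipschitz function of $\phi$ and $\arccos(a/\varrho)$, where $a/\varrho$ is truncated to $[-1,1]$. It therefore lies in $W^{1,p}_{\rm loc}$ for $p<2$.

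Some restriction on the data is necessary.

**Theorem 2.4.** *For every $\Omega$, $\alpha$ and $\beta$ there is $g\in Y$, with $\mathcal R^*g$ continuous, such that $F$ has no minimizer in $\mathcal A$.*

Dividing $u$, $\mu$ and $g$ by $\sqrt\beta$, we assume from now on that $\beta=1$.

## 3 Preliminaries

We write $\eta_r=\chi_{B_r}/|B_r|$ and $\zeta_{x,r}(y)=\min\{1,(2-|y-x|/r)^+\}$.

### 3.1 $GSBV$ functions and step functions

We use Ambrosio's theorem in the following form [1, Theorem 4.36].

**Theorem 3.1.** *Let $u_k\in GSBV(\Omega)$ with $\|u_k\|_{L^1}+\|\nabla u_k\|_{L^2}+\mathcal H^1(J_{u_k})$ bounded. Then a subsequence converges a.e. to some $u\in GSBV(\Omega)\cap L^1(\Omega)$. Moreover, $\nabla u_k\rightharpoonup\nabla u$ in $L^2$, and $\mathcal H^1(J_u\cap O)\le\liminf_k\mathcal H^1(J_{u_k}\cap O)$ for all open $O\subset\Omega$.*

If $P_i$ are the sets on which a step function $v$ takes its different nonzero values, then

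$$
\sum\nolimits_i\operatorname{Per}(P_i)\le2\mathcal H^1(J_v),\qquad
2\sqrt{\pi|\{v\ne0\}|}\le\operatorname{Per}(\{v\ne0\})\le\mathcal H^1(J_v). \tag{3.1}
$$

If $O$ is an open half-plane, an open disc or the exterior of a disc, then

$$
\mathcal H^1(J_{v\chi_O})\le\mathcal H^1(J_v\cap O)+\mathcal H^1(\partial O\cap\{v\ne0\}) \tag{3.2}
$$

for almost every bounding line, center or radius, whichever is varied.

The dilation $v_\lambda(x)=\lambda^{-1}v(x/\lambda)$ multiplies each of $\mathcal H^1(J_v)$, $D(v)$ and $\int v$ by $\lambda$. Hence (2.1) gives

$$
\kappa\Big|\int v\Big|\le\mathcal H^1(J_v)+D(v)\qquad\text{for all step functions }v. \tag{3.3}
$$

The next lemma is a version of the piecewise Poincaré inequality in [11].

**Lemma 3.2.** *Let $u\in\mathcal U\cap L^\infty$ and $\delta>0$. There is a step function $w$, vanishing outside $\Omega$, with $|u-w|\le\delta$ and $\mathcal H^1(\Omega\cap J_w\setminus J_u)\le\delta^{-1}\|\nabla u\|_{L^1}$.*

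*Proof.* By the coarea formula there is $t\in(0,\delta)$ such that all sets $\{u>t+j\delta\}$, $j\in\mathbb Z$, have finite perimeter, all sets $\{u=t+j\delta\}$ are negligible, and

$$
\sum\nolimits_j\mathcal H^1(\Omega\cap\partial^*\{u>t+j\delta\}\setminus J_u)\le\delta^{-1}\|\nabla u\|_{L^1}.
$$

Take $w=t+\delta\lfloor(u-t)/\delta\rfloor$ in $\Omega$. ∎

We also need the classical boxing argument.

**Lemma 3.3.** *Let $Z$ have finite perimeter in an open set $O$, and let $t>0$. The points $y$ of density one for $Z$ with $B_t(y)\subset O$ and $|Z\cap B_t(y)|<\frac12|B_t|$ can be covered by countably many discs $B_{r_j}(y_j)$ with $r_j\le5t$ and $\sum_jr_j\le C\operatorname{Per}(Z;O)$.*

*Proof.* For each such $y$ there is $r<t$ with $|Z\cap B_r(y)|=\frac12|B_r|$. The relative isoperimetric inequality gives $r\le C\operatorname{Per}(Z;B_r(y))$. Now apply the $5r$-covering theorem. ∎

### 3.2 Measures of finite energy

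If $f$ is a positive measure, or a bounded function with compact support, then

$$
D(f)=\iint K(x-y)\,df(x)\,df(y).
$$

The Hardy–Littlewood–Sobolev inequality gives $D(f)\le C\|f\|_{L^{4/3}}^2$, so $\mathcal R^*$ maps $Y$ into $L^4(\mathbb R^2)$. For $f$ of finite energy, $\mathcal R^*\mathcal Rf=K*f$, and mollifications of $f$ converge to $f$ in the norm $D^{1/2}$.

Suppose that $f_k\to f$ weakly\* on $\overline\Omega$ and that $D(f_k)$ is bounded. Then $\hat f_k\to\hat f$ pointwise and boundedly, and so

$$
\mathcal Rf_k\rightharpoonup\mathcal Rf,\qquad
\|\mathcal Rf_k-g\|_Y^2=\|\mathcal Rf-g\|_Y^2+D(f_k-f)+o(1)\quad\text{for every }g\in Y. \tag{3.4}
$$

If $(f_k)_k$ is also bounded in $L^2$, then $D(f_k-f)\to0$.

Let $[\varphi]^2=\iint|\varphi(x)-\varphi(y)|^2|x-y|^{-3}\,dx\,dy=c\int|\xi||\hat\varphi|^2$. By Plancherel's theorem,

$$
\Big|\int\varphi\,df\Big|\le C[\varphi]\,D(f)^{1/2} \tag{3.5}
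$$

if $\varphi,f\in L^2$, or if $\varphi$ is Lipschitz with compact support. We will use three elementary facts:

- A function supported in a disc of radius $2r$, with Lipschitz constant $C/r$, satisfies $[\varphi]^2\le C'r$.
- $[\sup_j\varphi_j]^2\le\sum_j[\varphi_j]^2$.
- If the sets $\{\varphi_j\ne0\}$ are disjoint, then $[\sum_j\pm\varphi_j]^2\le2\sum_j[\varphi_j]^2$.

Let $P_t(x)=\frac t{2\pi}(|x|^2+t^2)^{-3/2}$ be the Poisson kernel. Then

$$
D(f)=4\pi\int_0^\infty\|P_t*f\|_{L^2}^2\,dt,\qquad\partial_t(P_t*K)=-2\pi P_t. \tag{3.6}
$$

Since $P_t$ is a superposition of the kernels $\eta_r$, Besicovitch's differentiation theorem has the following standard consequences as $t\to0$, for finite measures $\sigma$ and $\rho\ge0$:

- $P_t*\sigma/P_t*\rho\to d\sigma/d\rho$ at $\rho$-a.e. point.
- If $\rho$ is singular, then $P_t*\rho\to\infty$ at $\rho$-a.e. point.
- $P_t*\sigma$ has a finite limit Lebesgue-a.e.

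The next lemma is essentially known (cf. [14]). We include a proof.

**Lemma 3.4.** *If $D(f)<\infty$, there are increasing Borel sets $A_j$ which cover $|f|$-almost all of $\mathbb R^2$ and satisfy $D(\chi_{A_j}|f|)<\infty$. In particular, $|f|(\Gamma)=0$ for every compact set $\Gamma$ with $\mathcal H^1(\Gamma)<\infty$.*

*Proof.* Let $A_j$ be the set where $P_t*|f|\le2|P_t*f|$ for all $t\le2/j$. These sets exhaust $|f|$. For $\rho=\chi_{A_j}|f|$ and $t\le1/j$,

$$
\|P_t*\rho\|_{L^2}^2=\int P_{2t}*\rho\,d\rho\le2\int P_t*|P_t*f|\,d\rho\le2\|P_t*f\|_{L^2}\|P_t*\rho\|_{L^2}.
$$

For $t>1/j$ we use $\|P_t*\rho\|_{L^2}\le C\|f\|/t$. Thus $D(\rho)<\infty$ by (3.6). Finally, sets of finite length have zero Riesz $1$-capacity [19, Theorem 8.7], so they are null for positive measures of finite energy. ∎

## 4 Compactness and relaxation

### 4.1 Preparations

We first verify the bounds on $\kappa$. Let $v$ be a step function with $\int v=1$. Almost every line on which $\mathcal Rv\ne0$ meets $J_v$ at least twice. By Crofton's formula these lines have measure at most $\mathcal H^1(J_v)$. Therefore

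$$
\pi=\iint\mathcal Rv\,ds\,d\theta\le\big(\mathcal H^1(J_v)D(v)\big)^{1/2},
$$

which gives $\kappa\ge2\pi$. Testing with discs, for which $D(\chi_{B_1})=16\pi/3$, gives $\kappa\le8\sqrt{2/3}$.

For compactness we must control $\int|v|$ and not only $|\int v|$.

**Lemma 4.1.** *Every step function satisfies $\|v\|_{L^1}^2\le C\,\mathcal H^1(J_v)\,D(v)$.*

*Proof.* We first show that for every bounded set $P$ of finite perimeter and positive measure there is $\varphi$ with

$$
0\le\varphi\le\chi_P,\qquad\int\varphi\ge\tfrac12|P|,\qquad[\varphi]^2\le C\operatorname{Per}(P). \tag{4.1}
$$

Let $t=c_0|P|/\operatorname{Per}(P)$, with a small universal constant $c_0$, and let $b=\chi_P*\eta_t$. Then $\|b-\chi_P\|_{L^1}\le t\operatorname{Per}(P)$, and

$$
\|b(\cdot+y)-b\|_{L^2}^2\le\min\{C|y|^2t^{-1}\operatorname{Per}(P),\,2|P|\}.
$$

Consequently $[b]^2\le C(\operatorname{Per}(P)+|P|/t)$.

Lemma 3.3, applied to $\mathbb R^2\setminus P$, gives discs $B_{r_j}(y_j)$ covering almost all of $\{b>\frac34\}\setminus P$. The function $\zeta=\sup_j\zeta_{y_j,r_j}$ satisfies $[\zeta]^2\le C\operatorname{Per}(P)$ and $\int\zeta\le Ct\operatorname{Per}(P)$.

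Set $\varphi=(4b-3-\zeta)^+$. It is at most one and vanishes a.e. outside $P$. Moreover, $\varphi\ge\chi_P-4|b-\chi_P|-\zeta$. This proves (4.1) if $c_0$ is small enough.

Now write $v=\sum_ic_i\chi_{P_i}$ as in (3.1). Choose $\varphi_i$ for $P_i$ by (4.1), and let $\varphi=\sum_i\operatorname{sign}(c_i)\varphi_i$. Then $\int v\varphi\ge\frac12\|v\|_{L^1}$ and $[\varphi]^2\le C\mathcal H^1(J_v)$. We conclude by (3.5). ∎

Let $u\in\mathcal U\cap L^\infty$, and take $w$ from Lemma 3.2 with $\delta=1$. Then $\mathcal H^1(J_w)\le C(1+MS(u))$ and $D(w)\le2D(u)+C$. Lemma 4.1 yields

$$
\|u\|_{L^1}\le C(\Omega,\alpha)\,\big(1+MS(u)+D(u)\big). \tag{4.2}
$$

### 4.2 The lower bound

**Lemma 4.2.** *Let $u_k\in\mathcal U\cap L^\infty$ with $MS(u_k)+D(u_k)$ bounded and $(u_k,0)\to(u,\mu)$. Put $f=u+\mu$, and suppose that $D(u_k-f)\to d$. Then*

$$
\mathcal H^1(J_u)+\kappa\|\mu\|\le\liminf_k\mathcal H^1(J_{u_k})+d .
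$$

*Proof.* Passing to a subsequence, we may assume that the lower limit is a limit, that $u_k\to u$ a.e., and that the measures $\mathcal H^1|_{J_{u_k}}$ converge weakly\* to a measure $\sigma$ on $\overline\Omega$. Fix a compact set $\Gamma\subset J_u$ and an open set $U\Subset\Omega\setminus\Gamma$. Theorem 3.1, applied to shrinking neighborhoods of $\Gamma$, gives $\sigma(\Gamma)\ge\mathcal H^1(\Gamma)$.

*Step I: Separation of the large values.* Fix $\delta>0$ and take $w_k$ from Lemma 3.2. For $M>2\delta$ put

$$
v_k=w_k\chi_{\{|w_k|>M\}},\qquad b_k=u_k-v_k .
$$

Then $|b_k|\le\min\{|u_k|,M\}+\delta$, and $v_k=0$ where $|u_k|\le M-\delta$. Along a subsequence depending on $M$, we have $b_k\to b^M$ weakly\* in $L^\infty$. The limit satisfies $|b^M|\le\min\{|u|,M\}+\delta$, and $b^M=u$ on $\{|u|<M-\delta\}$. Since $u\in L^1$, dominated convergence gives

$$
\|b^M-u\|_{L^1}+M^{-1}\|b^M\|_{L^2}^2+M\,|\{|u|\ge M-\delta\}|\to0\qquad\text{as }M\to\infty. \tag{4.3}
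$$

For fixed $M$, the functions $v_k$ converge weakly\* to $\nu^M:=f-b^M$. As $D(b_k-b^M)\to0$, (3.4) shows that $D(v_k)\to D(\nu^M)+d$.

*Step II: Localization.* Let $\gamma(t)=\pi^{-1}|B_1(0)\cap B_1(te_1)|$, and let $k_r(x)=(1-\gamma(|x|/r))/|x|$. The kernel $k_r$ extends continuously to $x=0$. For a compactly supported measure $\nu$ of finite energy, set

$$
Q_r(\nu)=D(\nu)-\iint k_r(x-y)\,d\nu(x)\,d\nu(y).
$$

By the continuity of $k_r$, we have $Q_r(v_k)\to Q_r(\nu^M)+d$. By Fubini's theorem,

$$
Q_r(v_k)=\frac1{|B_r|}\int D(v_k\chi_{B_r(z)})\,dz .
$$

The Fourier transform of $K-k_r$ is $2\pi r\int_0^2\gamma(t)J_0(rt|\xi|)\,dt$, where $J_0$ is the Bessel function. Its modulus is at most $C\min\{r,|\xi|^{-1}\}$, because $\gamma$ is monotone and both $J_0$ and its primitive are bounded. After mollifying $\nu^M$ and passing to the limit, we obtain

$$
|Q_r(\nu^M)|\le C\int\min\{r,|\xi|^{-1}\}|\hat f|^2\,d\xi+Cr\|b^M\|_{L^2}^2 . \tag{4.4}
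$$

Let $r<\operatorname{dist}(U,\Gamma\cup\partial\Omega)$. Apply (3.3) and (3.2) to $v_k\chi_{B_r(z)}$, integrate over $z\in U$, and divide by $|B_r|$. This gives

$$
\kappa\int_U|v_k*\eta_r|\le\mathcal H^1\big(J_{w_k}\cap(U+B_r)\big)+\frac2r|\{v_k\ne0\}|+Q_r(v_k).
$$

In the limit $k\to\infty$ we find

$$
\kappa\int_U|\nu^M*\eta_r|\le\sigma(\Omega\setminus\Gamma)+\frac C\delta+\frac2r|\{|u|\ge M-\delta\}|+Q_r(\nu^M)+d .
$$

*Step III: Conclusion.* Choose $r=1/M$ and let $M\to\infty$. By (4.3) and (4.4), the third and fourth terms on the right tend to zero. Since $\|\nu^M-\mu\|\to0$, the lower limit of the left side is at least $\kappa|\mu|(U)$.

Next let $\delta\to\infty$ and $U\uparrow\Omega\setminus\Gamma$. Lemma 3.4 gives $|\mu|(\Gamma\cup\partial\Omega)=|f|(\Gamma\cup\partial\Omega)=0$. Hence

$$
\kappa\|\mu\|\le\sigma(\overline\Omega)-\mathcal H^1(\Gamma)+d .
$$

Taking the supremum of $\mathcal H^1(\Gamma)$ over compact $\Gamma\subset J_u$ finishes the proof. ∎

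### 4.3 Proof of Theorem 2.1

We begin with (ii).

*Step I: Reduction to regular pairs.* Let $u^M$ be the truncation of $u$ at $\pm M$. The pair $(u^M,\mu+u-u^M)$ has the same sum as $(u,\mu)$. Also $MS(u^M)\le MS(u)$ and $\|u-u^M\|_{L^1}\to0$. We may thus assume that $u$ is bounded, and then $D(\mu)<\infty$.

Split $\mu$ by a smooth partition of unity adapted to the Lipschitz boundary. Translate each piece slightly into $\Omega$ and mollify it. This gives $\nu_j\in C_c^\infty(\Omega)$ with $\|\nu_j\|\le\|\mu\|$, $\nu_j\to\mu$ weakly\*, and $D(\nu_j-\mu)\to0$. For the last property, note that $D^{1/2}$ is equivalent to the $H^{-1/2}$ norm on distributions supported in a fixed bounded set.

It therefore suffices to treat pairs $(u,\nu)$ with $u$ bounded and $\nu\in C_c^\infty(\Omega)$. The diagonal arguments needed here are justified by (4.2), since weak\* convergence is metrizable on bounded sets.

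*Step II: Clouds of spikes.* Let $v$ be a step function with $\int v=1$. For $h>0$ and $x\in h\mathbb Z^2$, put

$$
m_x=h^2\nu(x),\qquad v^h=\sum_{m_x\ne0}\operatorname{sign}(m_x)\,v_{|m_x|}(\cdot-x). \tag{4.5}
$$

The summands are supported in discs of radius $O(h^2)$, which for small $h$ are disjoint and lie in $\Omega$. Thus $v^h\to0$ in measure, $v^h\to\nu$ weakly\*, and $\sum_x|m_x|\to\|\nu\|$.

The diagonal terms of $D(v^h)$ add up to $D(v)\sum_x|m_x|$. The remaining terms equal

$$
\sum_{x\ne y}\frac{m_xm_y}{|x-y|}+O(h^2|\log h|),
$$

which tends to $D(\nu)$. By (3.4),

$$
D(v^h-\nu)\to D(v)\|\nu\|. \tag{4.6}
$$

Using (3.4) once more, we get

$$
\limsup_{h\to0}F(u+v^h)\le MS(u)+\big(\mathcal H^1(J_v)+D(v)\big)\|\nu\|+\|\mathcal R(u+\nu)-g\|_Y^2 .
$$

Taking $v$ almost optimal in (2.1) proves (ii).

*Step III: Proof of (i).* Suppose first that $\mu_k=0$ and that each $u_k$ is bounded. Compactness follows from (4.2) and Theorem 3.1. The lower bound follows from Theorem 3.1, Lemma 4.2 and (3.4).

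In general, (ii), (4.2) and Fatou's lemma bound $u_k$ in $L^1$. By (ii) we can choose bounded functions $\tilde u_k$ such that $F(\tilde u_k)\le G(u_k,\mu_k)+1/k$, $\tilde u_k-u_k\to0$ in measure, and $\tilde u_k-(u_k+\mu_k)\to0$ weakly\*. The first case, applied to $\tilde u_k$, gives the claim. ∎

## 5 Existence of minimizers

### 5.1 Almost optimal spikes

For a step function $v$, define its deficit by

$$
\operatorname{def}(v)=\mathcal H^1(J_v)+D(v)-\kappa\int v\ \ge0 .
$$

A minimizing sequence in (2.1) may dissolve into a cloud. We first show that this can be avoided.

**Lemma 5.1.** *For every $\varepsilon\in(0,1)$ there is a step function $v$ with $\int v=1$, $\operatorname{def}(v)\le\varepsilon$ and $|\{v\ne0\}|\ge1/\pi$.*

*Proof.* Choose a step function $w$ with $\int w=1$ and $\operatorname{def}(w)\le\varepsilon$, supported in a closed disc. Let $\mathcal C$ be the family of compact convex subsets $X$ of this disc such that

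$$
\int_Xw>0,\qquad\operatorname{def}(w\chi_X)\le\varepsilon\int_Xw .
$$

For $X\in\mathcal C$, put $m=\int_Xw$ and $S=\{w\chi_X\ne0\}$. Then $m\le\|w\|_\infty|S|$, while (3.1) gives $4\pi|S|\le(\kappa+1)^2m^2$. So $m$ is bounded away from zero on $\mathcal C$. By Blaschke's selection theorem and lower semicontinuity of the jump length, $\mathcal C$ has an element $X$ of least area. Let $v=w\chi_X$ and $S=\{v\ne0\}$.

A line $\ell$ splits $v$ into two parts $v'$ and $v''$. If $\ell$ meets the interior of $X$, then neither part of $X$ belongs to $\mathcal C$. Therefore

$$
\operatorname{def}(v')+\operatorname{def}(v'')\ge\varepsilon\int v\ge\operatorname{def}(v).
$$

For all other lines, $\operatorname{def}(v')+\operatorname{def}(v'')=\operatorname{def}(v)$. By (3.2), for almost every $\ell$,

$$
2\mathcal H^1(\ell\cap S)\ge D(v)-D(v')-D(v'')=\iint_{\{\ell\text{ separates }x,y\}}\frac{v(x)v(y)}{|x-y|}\,dx\,dy .
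$$

We integrate over all lines. Those separating $x$ and $y$ have measure $2|x-y|$, and hence $2\pi|S|\ge2(\int v)^2$. A dilation normalizes the mass to one. ∎

**Lemma 5.2.** *There are constants $c_*,C_*>0$ and, for all large $R$, step functions $v^R$ supported in $B_R$ such that*

$$
c_*\le\int v^R\le\|v^R\|_{L^1}\le C_*,\qquad\lim_{R\to\infty}R\operatorname{def}(v^R)=0 .
$$

*Proof.* Take $v_k$ from Lemma 5.1 with $\varepsilon=1/k$, and let $S_k=\{v_k\ne0\}$. The norms $\|v_k\|_{L^1}$ are bounded by Lemma 4.1. By (3.1), $\operatorname{Per}(S_k)$ and $|S_k|$ are bounded as well.

We use a standard nonvanishing argument (cf. [9]). If $|S_k\cap Q|\le a\le\frac12$ for all squares $Q$ of the unit grid, then the relative isoperimetric inequality gives $1/\pi\le|S_k|\le C\sqrt a\operatorname{Per}(S_k)$. After translations we may therefore assume that $|S_k\cap B_2|\ge c>0$.

Along a subsequence, the measures $\lambda_k=(|v_k|+\chi_{S_k})\,dx$ converge vaguely to a finite measure $\lambda$. By (3.2) and $\operatorname{def}(v_k-v_k\chi_{B_s})\ge0$, for almost every $s$,

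$$
\operatorname{def}(v_k\chi_{B_s})\le\frac1k+2\mathcal H^1(\partial B_s\cap S_k)+2\iint_{|x|<s<|y|}\frac{|v_k(x)||v_k(y)|}{|x-y|}\,dx\,dy .
$$

We average over $s\in(R/2,R)$. The averaged kernel in the last term vanishes unless $|x|<R$ and $|y|>R/2$. It is at most $2/R$ everywhere, and at most $2/R^2$ when $|y|\ge R^2$. The average of the right side is therefore at most

$$
\frac1k+\frac CR\,\lambda_k\big(\overline{B_{R^2}}\setminus B_{R/2}\big)+\frac C{R^2}.
$$

For each $R$ we can thus choose $k$ and $s$ such that $v^R=v_k\chi_{B_s}$ satisfies

$$
R\operatorname{def}(v^R)\le C\lambda(\mathbb R^2\setminus B_{R/2})+C/R .
$$

The right side tends to zero. Finally, (3.1) gives $\kappa\int v^R\ge2\sqrt{\pi c}-\operatorname{def}(v^R)$, which is the lower bound on the mass. ∎

### 5.2 Proof of Theorem 2.2

Assume (2.2), and let $(u,\mu)$ minimize $G$. By Lemma 3.4, $|\mu|(\partial\Omega)=0$. Since we may change the signs of $u$, $\mu$ and $g$, it suffices to prove that $\mu^+(B)=0$ for every disc $B\Subset\Omega$.

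Put $f=u+\mu$, $W=\mathcal R^*(g-\mathcal Rf)\in L^4(\mathbb R^2)$, and $H=\kappa/2-W$. For $\rho$ of finite energy, write $\langle W,\rho\rangle=(g-\mathcal Rf,\mathcal R\rho)$.

*Step I: Optimality conditions.* Let $v$ be a step function supported in $\Omega$, and let $\rho$ be a measure of finite energy on $\overline\Omega$. Comparison with $(u+v,\mu-\rho)$ gives

$$
0\le\mathcal H^1(J_v)+\kappa\big(\|\mu-\rho\|-\|\mu\|\big)-2\langle W,v-\rho\rangle+D(v-\rho). \tag{5.1}
$$

Take $v=0$ and replace $\rho$ by $\varepsilon\rho$ with $\varepsilon\downarrow0$. Using first bounded densities and then measures below $\mu^+$, we obtain

$$
|W|\le\kappa/2\ \text{ a.e. in }\Omega,\qquad
2\langle W,\rho\rangle\ge\kappa\|\rho\|\ \text{ if }0\le\rho\le\mu^+\text{ and }D(\rho)<\infty. \tag{5.2}
$$

In particular, $H\ge0$ in $\Omega$.

Let $\phi\in C_c^\infty(\Omega)$ equal one near $\overline B$. We may assume $p<\infty$ in (2.2). The function $f_1=(2\pi)^{-1}(-\Delta)^{1/2}(\phi V)$ lies in $L^p$ and is $O(|x|^{-3})$ at infinity. Hence $f_1\in L^1$ and $\phi V=K*f_1$.

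It follows that $W=K*\sigma$ near $\overline B$, where $\sigma=f_0+f_1-u-\mu$ is a finite measure. The function $W-K*\sigma$ belongs to $L^1+L^\infty$. Using (3.6) and the bound $P_t(x)/t+|\partial_tP_t(x)|\le C|x|^{-3}$, we find a constant $C_B$ such that, on $B$ and for all $t>0$,

$$
|\partial_t(P_t*H)-2\pi P_t*\sigma|\le C_B,\qquad
P_t*H\ge P_t*(H\chi_\Omega)-C_Bt\ge-C_Bt . \tag{5.3}
$$

*Step II: The singular part.* Let $\rho_0$ be the singular part of $\mu^+$, and suppose that $\rho_0(B)>0$. Since $d\sigma/d\rho_0=-1$, we have $P_t*\sigma\to-\infty$ at $\rho_0$-a.e. point. Also $\rho_0\le|f|$. By Lemma 3.4 there are a Borel set $A\subset B$ and $t_0>0$ such that $\rho=\chi_A\rho_0$ is nonzero, has finite energy, and

$$
2\pi P_t*\sigma\le-3C_B\quad\text{on }A\text{ for all }t<t_0 .
$$

Let $I(t)=\int P_t*H\,d\rho$. Since $D(P_t*\rho-\rho)\to0$, (5.2) gives

$$
I(0+)=\tfrac\kappa2\|\rho\|-\langle W,\rho\rangle\le0 .
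$$

The first inequality in (5.3) then yields $I(t)\le-2C_Bt\|\rho\|$ for $t<t_0$. This contradicts the second. Thus $\mu^+$ is absolutely continuous in $B$.

*Step III: A point where $H$ is flat.* Suppose that $\mu^+(B)>0$. Then $\mu^+\ge\tau_0\chi_Z$ for some $\tau_0>0$ and some $Z\subset B$ with $|Z|>0$. By (5.2), $H=0$ a.e. on $Z$.

Choose a density point $z\in Z$ at which $P_t*H(z)\to0$ and $P_t*\sigma(z)$ stays bounded as $t\to0$. By (5.3), $P_t*(H\chi_\Omega)(z)\le Ct$ for small $t$. Monotone convergence gives $\int_\Omega H(y)|y-z|^{-3}\,dy<\infty$. Consequently,

$$
\int_{B_r(z)}H=o(r^3)\qquad\text{as }r\to0. \tag{5.4}
$$

*Step IV: Condensation.* Take $v^R$ from Lemma 5.2 with $R=1/r$, and dilate it by the factor $r^2$. The result is supported in $B_r$. Its mass is at least $c_*r^2$, its $L^1$ norm is at most $C_*r^2$, and its deficit is $o(r^3)$.

Averaging over centers in $B_r(z)$ and using (5.4), we find a translate $v$, supported in $B_{2r}(z)$, with $\int H|v|=o(r^3)$.

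The function $\Psi=K*\chi_{B_1}$ is continuous, and $\Psi(0)=2\pi$. Fix $L\ge2$ such that $|\Psi-2\pi|\le\pi c_*/C_*$ on $B_{2/L}$. For $\tau\in(0,\tau_0]$, let $\rho=\tau\chi_{Z\cap B_{Lr}(z)}$, so that $0\le\rho\le\mu^+$.

Every measurable set $A$ satisfies $\|K*\chi_A\|_\infty\le C|A|^{1/2}$. Since $z$ is a density point of $Z$, it follows that

$$
K*\rho(x)=\tau Lr\,\Psi\Big(\frac{x-z}{Lr}\Big)+o(r)\qquad\text{uniformly in }x .
$$

Therefore

$$
\int v\,K*\rho\ge\pi c_*\tau Lr^3-o(r^3),\qquad D(\rho)\le\tfrac{16\pi}3\tau^2L^3r^3 .
$$

As $2\langle W,\rho\rangle=\kappa\|\rho\|$, inequality (5.1) becomes

$$
0\le\operatorname{def}(v)+2\int Hv-2\int v\,K*\rho+D(\rho)
\le r^3\Big(-2\pi c_*\tau L+\tfrac{16\pi}3\tau^2L^3+o(1)\Big).
$$

For a small fixed $\tau$, the right side is negative as $r\to0$. This contradiction proves that $\mu=0$.

*Step V: Generic data.* The function

$$
\Phi(g)=\|g\|_Y^2-\inf F=\sup_{u\in\mathcal A}\big(2(g,\mathcal Ru)-D(u)-MS(u)\big)
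$$

is convex and locally bounded on $Y$. By Asplund's theorem [2], a continuous convex function on a Hilbert space is Fréchet differentiable on a dense $G_\delta$ set. Let $g$ be a point of differentiability, let $(u,\mu)$ minimize $G$, and take $u_k$ from Theorem 2.1(ii).

We argue as in Šmulian's lemma. There are $\varepsilon_k\downarrow0$ such that

$$
2(y,\mathcal Ru_k)\le\Phi(g+y)-\Phi(g)+\varepsilon_k\qquad\text{for all }y\in Y .
$$

Taking the supremum over $\|y\|_Y=\sqrt{\varepsilon_k}$ shows that $2\mathcal Ru_k\to\Phi'(g)$ strongly. Thus Lemma 4.2 applies to $(tu_k)_k$ with $d=0$, for every $t>0$. It gives $t\kappa\|\mu\|\le\sup_k\mathcal H^1(J_{u_k})$, so again $\mu=0$.

*Step VI: Minimizing sequences.* By Theorem 2.1, every minimizing sequence of $F$ has a subsequence converging to a minimizer of $G$. In both cases above, this minimizer has the form $(u,0)$. Hence $u\in\mathcal A$ minimizes $F$. Each term of $F$ is lower semicontinuous along the subsequence and their sum converges to $F(u)$, so each term converges. Together with (3.4), this gives the remaining assertions. ∎

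## 6 Data without minimizers

We now let the price of the measure vary. For $p>0$, put

$$
I_{g,p}(u,\mu)=MS(u)+p\|\mu\|+D(u+\mu)-2(g,\mathcal R(u+\mu)),\qquad E(g,p)=\inf_{\mathcal D}I_{g,p}.
$$

The function $E(g,\cdot)$ is concave and nondecreasing, and $E(g,\kappa)=\inf F-\|g\|_Y^2$. The function $\tilde E(g,p)=E(g,p)+\|g\|_Y^2$ is nonnegative, and its square root is $1$-Lipschitz in $g$. Moreover,

$$
\tfrac p\kappa\tilde E(g,\kappa)\le\tilde E(g,p)\le\tilde E(g,\kappa)\qquad\text{for }p\le\kappa. \tag{6.1}
$$

We will start from a low price, at which measures are favorable, and raise it gradually to $\kappa$. Each increase will be compensated by a perturbation of the data from which measures profit but functions do not.

### 6.1 Raising the price

Let $\psi$ be Lipschitz with compact support. By (3.5), there is a unique $T\psi$ in the closure of the range of $\mathcal R$ such that

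$$
(T\psi,\mathcal Rf)=\int\psi\,df\qquad\text{for all }f\text{ of finite energy}.
$$

We have $\|T\psi\|_Y\le C[\psi]$ and $\mathcal R^*T\psi=\psi$. Approximating $f$ by mollification, we also see that

$$
T\psi_h\rightharpoonup0\quad\text{if }[\psi_h]\text{ is bounded and }\psi_h\to0\text{ in }L^2 . \tag{6.2}
$$

Given $\nu\in C_c^\infty(\Omega)$ and $N>0$, let $m_x$ be as in (4.5), and set

$$
\ell_x=N|m_x|,\qquad\psi_h=\sum_{m_x\ne0}\operatorname{sign}(m_x)\,\zeta_{x,\ell_x}.
$$

For small $h$ we have $|\psi_h|\le1$ and $[\psi_h]^2\le CN(\|\nu\|+1)$. Also $|\operatorname{supp}\psi_h|\to0$, so $T\psi_h\rightharpoonup0$.

**Lemma 6.1.** *There is a universal constant $C_1$ with the following property. Let $g\in Y$, $a>0$ and $g_h=g+\frac a2T\psi_h$.*

*(i) For all $u\in\mathcal U\cap L^\infty$ and $p>0$,*

$$
\limsup_{h\to0}E(g_h,p+a)\le I_{g,p}(u,\nu)+2\|\nu\|/N .
$$

*(ii) If $0<q\le\kappa(1-C_1a)$, then*

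$$
\liminf_{h\to0}E(g_h,q+a)\ge E(g,q).
$$

*Proof.* (i) Apply (4.5) to $v=\eta_N$, and use the pair $(u,v^h)$, in which $v^h$ is regarded as the measure. We have $\int\psi_hv^h=\|v^h\|$ and $\int\psi_hu\to0$. So the change in the data cancels the increase in price. The claim follows from (4.6), because $D(\eta_N)=16/(3\pi N)\le2/N$.

(ii) Along a sequence $h\to0$ realizing the lower limit, take pairs $(u_h,\mu_h)$ that minimize $I_{g_h,q+a}$ up to an error $h$. By truncation, as in Section 4.3, each $u_h$ may be taken bounded. Put $f_h=u_h+\mu_h$.

By Theorem 2.1, the functions $u_h$ are bounded in $L^1$, and we may assume that $(u_h,\mu_h)\to(u,\mu)$. Put $f=u+\mu$. We may also assume that

$$
D(f_h-f)\to d,\qquad\mathcal H^1(J_{u_h})\to\mathcal H^1(J_u)+s,\qquad MS(u_h)+d\to MS(u)+e,\qquad\|\mu_h\|\to m .
$$

Then $s,d\ge0$ and $e\ge s+d$. Theorem 2.1(i) and (3.4) give $e\ge\kappa(\|\mu\|-m)$. We claim that

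$$
\limsup_{h\to0}\int\psi_h\,df_h\le m+C_1e . \tag{6.3}
$$

This suffices, because it implies

$$
\liminf_{h\to0}I_{g_h,q+a}(u_h,\mu_h)\ge I_{g,q}(u,\mu)+e-q(\|\mu\|-m)-C_1ae\ge I_{g,q}(u,\mu).
$$

We prove (6.3) in three steps.

*Step I: The jump set near the grid.* Fix $A\ge4$, and let $B^x=B_{A\ell_x}(x)$ and $U_h=\bigcup_xB^x$. For small $h$ these discs are disjoint and contained in $\Omega$. The functions $u_h\chi_{\Omega\setminus U_h}$ converge to $u$ in measure. For every open set $O$,

$$
\limsup_{h\to0}\mathcal H^1(\partial U_h\cap O)\le2\pi AN\int_{\overline O}|\nu| .
$$

Apply Theorem 3.1 on shrinking neighborhoods $O$ of compact subsets of $J_u$. This gives $\liminf_h\mathcal H^1(J_{u_h}\setminus U_h)\ge\mathcal H^1(J_u)$.

Fix $\delta>0$, and take $w_h$ for $u_h$ from Lemma 3.2. It follows that the lengths $L_x=\mathcal H^1(J_{w_h}\cap B^x)$ satisfy

$$
\limsup_{h\to0}\sum\nolimits_xL_x\le s+C'/\delta . \tag{6.4}
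$$

Here and below, $C'$ may depend on the sequence but not on $A$ or $\delta$. The constants $c$ and $C$ are universal.

*Step II: Test functions.* For each $x$ we construct a Lipschitz function $\varphi_x$ such that

$$
0\le\varphi_x\le\zeta_{x,\ell_x},\qquad[\varphi_x]^2\le CL_x,\qquad
\int(\zeta_{x,\ell_x}-\varphi_x)|w_h|\le\frac C{A^2}\int_{B^x}|w_h|+h^3 . \tag{6.5}
$$

If $L_x\ge c\ell_x$, take $\varphi_x=\zeta_{x,\ell_x}$.

Otherwise, let $c_x$ be a median of $w_h$ on $B^x$, and let $Z=B^x\cap\{w_h\ne c_x\}$. If $c$ is small, the relative isoperimetric inequality gives $|Z|\le CL_x^2<\frac12|B_{\ell_x}|$. Lemma 3.3, with $t=\ell_x$, covers almost all of $Z\cap B_{2\ell_x}(x)$ by discs $B_{r_j}(y_j)$ with $r_j\le5\ell_x$ and $\sum_jr_j\le CL_x$. Set

$$
\varphi_x=\max_{j\le n}\zeta_{x,\ell_x}\zeta_{y_j,r_j},
$$

with $\varphi_x=0$ if there are no discs. Each product has Lipschitz constant at most $C/r_j$, which gives the bound on the seminorm. For large $n$, the set $Z$ contributes at most $h^3$ to the integral in (6.5). Its complement contributes at most $4\pi\ell_x^2|c_x|\le CA^{-2}\int_{B^x}|w_h|$. This proves (6.5).

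*Step III: Proof of (6.3).* Let $\varphi^h=\sum_x\operatorname{sign}(m_x)\varphi_x$, so that $[\varphi^h]^2\le C\sum_xL_x$ and $|\psi_h-\varphi^h|\le1$. Write

$$
\int\psi_h\,df_h=\int\varphi^h\,d(f_h-f)+\int\varphi^h\,df+\int(\psi_h-\varphi^h)\,d\mu_h+\int(\psi_h-\varphi^h)u_h .
$$

By (3.5) and (6.4), the upper limit of the first term is at most $C\sqrt{(s+C'/\delta)d}$. The second term tends to zero by (6.2). The third is at most $\|\mu_h\|$. By (6.5), $|u_h-w_h|\le\delta$ and $|U_h|\to0$, the upper limit of the fourth is at most $C'A^{-2}$. Letting $A,\delta\to\infty$ and using $\sqrt{sd}\le e$ proves (6.3). ∎

### 6.2 Proof of Theorem 2.4

*Step I: Choice of parameters.* Let $g_0=\mathcal R\chi_B$ for a disc $B\Subset\Omega$. Then $\tilde E(g_0,\kappa)>0$. Indeed, the minimum is attained, and the value zero would force $\mu=0$, $u=\chi_B$ and $MS(u)=0$.

On the other hand, $\tilde E(g_0,p)\le p|B|$. By (6.1) we can fix $p_0\in(0,\kappa/2)$ with $E(g_0,p_0)<E(g_0,\kappa/2)$.

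Fix an integer $j_0\ge2\kappa C_1$. For $j\ge0$, set

$$
\vartheta_j=\frac{(\kappa-p_0)j_0}{j+j_0},\qquad p_j=\kappa-\vartheta_j,\qquad a_j=p_{j+1}-p_j\le\frac{\vartheta_j}{j_0},\qquad\tau=\frac{p_0}2 .
$$

The values $q=p_j+\vartheta_j/2$ and $q=p_j-\tau$ are then both admissible in Lemma 6.1(ii) with $a=a_j$. For the data $g_j$ constructed below, we keep track of

$$
S_j=\frac{E(g_j,p_j+\vartheta_j/2)-E(g_j,p_j)}{\vartheta_j/2},\qquad
\Delta_j=E(g_j,p_j)-E(g_j,p_j-\tau).
$$

By the choice of $p_0$, we have $S_0>0$. Let $\varepsilon_j=\varepsilon(j+1)^{-5/2}$, with $\varepsilon>0$ so small that

$$
\sum\nolimits_j2\varepsilon_j\le1,\qquad\sum\nolimits_j4\varepsilon_j/\vartheta_j\le S_0/2 .
$$

Put $\Lambda=(\Delta_0+2)/\tau$.

*Step II: The induction.* Suppose that $g_j$ has been defined and that $\Delta_j\le\Delta_0+\sum_{i<j}2\varepsilon_i$. As in Section 4.3, choose a bounded $u$ and $\nu\in C_c^\infty(\Omega)$ with

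$$
I_{g_j,p_j}(u,\nu)\le E(g_j,p_j)+\varepsilon_j/4 .
$$

Testing $E(g_j,p_j-\tau)$ with this pair gives $\|\nu\|\le\Lambda$.

Apply Lemma 6.1 with $a=a_j$ and $N=4\Lambda/\varepsilon_j$. For a sufficiently small $h$, set $\psi^j=\psi_h$, $y_j=\frac{a_j}2T\psi^j$ and $g_{j+1}=g_j+y_j$. We can arrange that

$$
\begin{aligned}
&E(g_{j+1},p_{j+1})\le E(g_j,p_j)+\varepsilon_j,\\
&E(g_{j+1},q+a_j)\ge E(g_j,q)-\varepsilon_j\quad\text{for }q\in\{p_j+\vartheta_j/2,\ p_j-\tau\},\\
&|\operatorname{supp}\psi^j|\le2^{-j},\qquad|(y_i,y_j)|\le2^{-i-j}\quad\text{for }i<j .
\end{aligned} \tag{6.6}
$$

The first two lines give $\Delta_{j+1}\le\Delta_j+2\varepsilon_j$, so the induction continues.

They also show that the difference quotient of $E(g_{j+1},\cdot)$ over $[p_{j+1},p_{j+1}+\vartheta_j/2]$ is at least $S_j-4\varepsilon_j/\vartheta_j$. By concavity and $\vartheta_{j+1}<\vartheta_j$, the same lower bound holds for $S_{j+1}$. Hence $S_j\ge S_0/2$ for all $j$, and monotonicity yields

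$$
E(g_j,\kappa)-E(g_j,p_j)\ge\tfrac14S_0\vartheta_j . \tag{6.7}
$$

*Step III: The limit.* We have $\|y_j\|_Y^2\le Ca_j^2/\varepsilon_j\le C(j+1)^{-3/2}$. By the almost orthogonality in (6.6), $g_j$ converges in $Y$ to some $g$. Its backprojection

$$
\mathcal R^*g=K*\chi_B+\tfrac12\sum\nolimits_ja_j\psi^j
$$

is continuous, since the series converges uniformly.

By (6.1) and the continuity of $E$ in the data, $E(g_j,p_j)\to E(g,\kappa)$. The first line of (6.6) therefore gives

$$
E(g,\kappa)\le E(g_j,p_j)+\sum_{i\ge j}\varepsilon_i=E(g_j,p_j)+o(\vartheta_j). \tag{6.8}
$$

Suppose that $u\in\mathcal A$ minimizes $F$ for the datum $g$. Since $u\in L^1$, $|\psi^i|\le1$ and $|\operatorname{supp}\psi^i|\to0$, we have $\int\psi^iu\to0$. As $\sum_{i\ge j}a_i=\vartheta_j$, it follows that

$$
E(g_j,\kappa)\le I_{g_j,\kappa}(u,0)=E(g,\kappa)+\sum_{i\ge j}a_i\int\psi^iu=E(g,\kappa)+o(\vartheta_j).
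$$

Together with (6.8), this contradicts (6.7). ∎
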